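\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}

\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{rmk}[lem]{Remark}
\newtheorem{notn}[lem]{Notation}
\newtheorem{fact}[lem]{Fact}

\theoremstyle{remark}
\newtheorem{case}{Case}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\q}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\sfk}{\mathsf k}
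\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\bbp}{\mathbb P}
\newcommand{\tr}{\mathsf T}
\newcommand{\xra}{\xrightarrow}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\numberwithin{equation}{lem}

\begin{document}

\title{On lengths of semidualizing modules}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{divisor class group, ladder determinantal ring, length, multiplicity, semidualizing module}
\subjclass[2020]{13C20, 13C40, 13D07, 13H15}

\begin{abstract}
We show that a semidualizing module over an artinian local ring need not have the same length as the ring. This settles a question of Cooper and Sather-Wagstaff. Over any field, every positive rational number occurs as the ratio of the two lengths. The lengths can differ in each of the following cases: (1) the fourth power of the maximal ideal is zero, (2) the ring has type 4, and (3) the ring has embedding dimension 5. The first two are best possible. Our examples come from divisor classes of determinantal rings, and every non-Gorenstein ring of 2-minors of a 2-connected ladder has such an example as a quotient.
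\end{abstract}

\maketitle

\section*{Introduction}

Throughout, rings are commutative and noetherian, and $\sfk$ is an arbitrary field. A \textbf{semidualizing} module over a ring $R$ is a finitely generated module $C$ such that the homothety $R\to\Hom_R(C,C)$ is bijective and $\Ext^i_R(C,C)$ vanishes for $i>0$. We write $\ell(-)$ for length. Section~\ref{sec:background} collects the facts that we use about these modules.

This notion, which goes back to Hans-Bj{\o}rn Foxby~\cite{Foxby}, includes the ring $R$ and any dualizing module $\omega_R$. These two examples have the same size: if $R$ is artinian, then $\ell(\omega_R)=\ell(R)$ by Matlis duality. Over a normal domain, every semidualizing module has rank 1, and Sather-Wagstaff~\cite{SW} uses this to place them all in the divisor class group. Susan Cooper and Sather-Wagstaff~\cite[Question~1.1]{CSW} ask whether semidualizing modules always have the size of the ring: if $C$ is semidualizing over a Cohen-Macaulay local ring $(R,\m)$ with a dualizing module, must the Hilbert-Samuel multiplicities $e(J;C)$ and $e(J;R)$ agree for each $\m$-primary ideal $J$? By the associativity formula, this comes down to the artinian case, which Kristen Beck and Sather-Wagstaff record as~\cite[Question~2.11]{BSW}: \emph{if $C$ is semidualizing over an artinian local ring $A$, must $\ell(C)=\ell(A)$?}

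All the partial answers that we know of are affirmative. Generically Gorenstein rings are treated in~\cite{SW}, and rings defined by monomial ideals or by fat points are treated in~\cite{CSW}. Alexander Gerko~\cite{Gerko} analyzes the case $\m^3=0$. For graded modules over positively graded artinian algebras, the equality follows from the Hilbert series formulas of Luchezar Avramov, Ragnar-Olaf Buchweitz, and Judith Sally~\cite{ABS}. It also holds whenever $R$ and $\omega_R$ are the only semidualizing modules, which Saeed Nasseh and Sather-Wagstaff~\cite{NSW} prove in embedding codepth at most 3.

We show that the answer is negative, and that the ratio of the two lengths is subject to no restriction at all. The main results of Section~\ref{sec:artinian} are the next two.

\medskip

\noindent
{\bf Length Ratio Theorem} (Theorem~\ref{thm:ratio}).
{\it For each positive rational number $\rho$, there is an artinian local $\sfk$-algebra $A$ with a semidualizing module $C$ such that $\ell(C)=\rho\,\ell(A)$.}

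\medskip

\noindent
{\bf Threshold Theorem} (Theorem~\ref{thm:threshold}).
{\it For each of the following conditions, there is an artinian local $\sfk$-algebra $(A,\m)$ that satisfies it and has a semidualizing module $C$ with $\ell(C)\neq\ell(A)$: {\rm(1)} $\m^4=0$; {\rm(2)} $A$ has type $4$; {\rm(3)} $A$ has embedding dimension $5$.}

\medskip

The numbers in (1) and (2) cannot be lowered, and the number in (3) cannot be lowered to 3; see Proposition~\ref{prop:positive}. We have not been able to decide the case of embedding dimension 4.

Our approach resembles the method that Sather-Wagstaff, Tony Se, and Sandra Spiroff~\cite{SSS} use to classify semidualizing modules over ladder determinantal rings. They write such a module as a divisor class, in terms of primes generated by rows, columns, and corners of the ladder. Then they follow this class along ring maps that preserve the semidualizing property, namely, localizations that shrink the ladder. We follow the canonical class along a map of finite flat dimension to an artinian ring. The target has no class group, but the class is still visible there as a difference of lengths. In Section~\ref{sec:ladders}, we use their localizations to show that this happens for every nonzero canonical class.

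\medskip

\noindent
{\bf Ladder Length Theorem} (Theorem~\ref{thm:ladder}).
{\it Let $Y$ be a 2-connected ladder. If $R=R_2(Y)$ is not Gorenstein, then it has an artinian local quotient $A$ of finite projective dimension such that the semidualizing $A$-module $\omega_R\otimes_RA$ does not have length $\ell(A)$.}

\medskip

A key ingredient is the discovery by Sankar Dutta, Melvin Hochster, and Jack McLaughlin~\cite{DHM} that a module of finite length and finite projective dimension can have nonzero intersection multiplicity with a divisor. Paul Roberts and Vasudevan Srinivas~\cite{RS} and Kazuhiko Kurano~\cite{Kurano} explain this through K-theory, and it is known from their work that tensoring with $\omega_R$ can change the length of such a module. Linquan Ma~\cite{Ma} has recently used the module of~\cite{DHM} to disprove conjectures of Peskine and Szpiro. Quotients of finite projective dimension are a familiar source of semidualizing modules; see~\cite[Section~4]{JLSW}. What is new here is the combination of these ideas, and the control it gives over the resulting artinian rings. Sections~\ref{sec:quadric} and~\ref{sec:artinian} are elementary, and K-theory enters only in Lemma~\ref{lem:segre}.

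\section{Background}\label{sec:background}

\subsection*{Semidualizing Modules}

We write $\mu(N)$ for the minimal number of generators of a module $N$ over a local ring. The \textbf{type} of an artinian local ring $A$ is the dimension of its socle, which equals $\mu(\omega_A)$.

\begin{fact}\label{fact:dual}
Let $C$ be a semidualizing module over an artinian local ring $A$, and set $C^\dagger=\Hom_A(C,\omega_A)$. Then $C^\dagger$ is semidualizing, $C\otimes_AC^\dagger\cong\omega_A$, and $\Tor^A_i(C,C^\dagger)=0$ for $i>0$; see~\cite[Fact~2.4]{CSW}. Matlis duality gives $\ell(C^\dagger)=\ell(C)$. If $C$ or $C^\dagger$ is cyclic, then it is isomorphic to $A$ because it is faithful, and so $\ell(C)=\ell(A)$.
\end{fact}

\begin{fact}\label{fact:basechange}
If $R\to A$ is a ring homomorphism such that $A$ has finite flat dimension over $R$, and $C$ is a semidualizing $R$-module, then $C\otimes_RA$ is a semidualizing $A$-module~\cite[Theorem~4.5]{FSW}.
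\end{fact}

\subsection*{Modules of Finite Length and Finite Projective Dimension}

In this subsection, $(R,\m)$ is a Cohen-Macaulay local ring of dimension $d\geq1$ with a dualizing module $\omega_R$.

\begin{notn}
Let $\cP(R)$ be the class of $R$-modules that have finite length and finite projective dimension. For $L\in\cP(R)$, set
\[
\Delta_R(L)=\ell(\omega_R\otimes_RL)-\ell(L).
\]
\end{notn}

\begin{fact}\label{fact:additive}
Let $N$ be a maximal Cohen-Macaulay $R$-module.
\begin{enumerate}
\item If $L\in\cP(R)$, then $\Tor^R_i(N,L)=0$ for $i>0$ by the acyclicity lemma. Thus $\ell(N\otimes_R-)$ and $\Delta_R$ are additive on short exact sequences in $\cP(R)$.
\item Let $\fb$ be generated by a system of parameters. Then $\fb^j/\fb^{j+1}$ is a free $R/\fb$-module of rank $\binom{j+d-1}{d-1}$, and $\ell(N/\fb N)=e(\fb;N)$; see~\cite[Sections~1.1 and~4.7]{BH}. Also, $\omega_R/\fb\omega_R$ is dualizing for $R/\fb$. Hence $R/\fb^j\in\cP(R)$ and $\Delta_R(R/\fb^j)=0$ for all $j\geq1$.
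\end{enumerate}
\end{fact}

The construction in the next proof is due to William Smoke~\cite{Smoke}.

\begin{lem}\label{lem:cyclic}
Assume that $d\geq2$, and let $L\in\cP(R)$. There is an ideal $I\subseteq\m^2$ such that $R/I\in\cP(R)$ and $\Delta_R(R/I)=\Delta_R(L)$.
\end{lem}

\begin{proof}
Choose an ideal $\fb$ that is generated by a system of parameters and annihilates $L$, and fix $j\geq\max\{2,\mu(L)\}$. The free $R/\fb$-module $\fb^j/\fb^{j+1}$ has rank at least $j+1$, so it maps onto $L$. Write the kernel as $I/\fb^{j+1}$. Then we have an exact sequence $0\to L\to R/I\to R/\fb^j\to0$, and Fact~\ref{fact:additive} applies.
\end{proof}

\subsection*{Ladder Determinantal Rings}

Our terminology is that of~\cite{Co,SSS}. Fix an $m\times n$ matrix $X$ of indeterminates with $m,n\geq2$. A subset $Y\subseteq X$ is a \textbf{ladder} when $X_{pq},X_{p'q'}\in Y$ with $p\leq p'$ and $q\leq q'$ forces $X_{pq'},X_{p'q}\in Y$. We always assume that $Y$ meets every row and column of $X$. Then row $p$ of $Y$ occupies an interval of columns $[l_p,r_p]$, with $l_1\geq\dots\geq l_m=1$ and $n=r_1\geq\dots\geq r_m$, and similarly for columns.

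The ring $R_2(Y)$ is the quotient of $\sfk[Y]$ by the 2-minors of $X$ whose entries lie in $Y$. It is a Cohen-Macaulay normal domain; see~\cite{Co}. Sending $X_{pq}$ to $s_pt_q$ gives an identification
\[
R_2(Y)=\sfk[s_pt_q\mid X_{pq}\in Y]\subseteq\sfk[s_1,\dots,s_m,t_1,\dots,t_n].
\]
Indeed, the minors rewrite any monomial as one with no factor $X_{pq}X_{p'q'}$ where $p<p'$ and $q<q'$, and such a monomial is determined by its image.

The ladder $Y$ is \textbf{2-connected} if it cannot be split into two nonempty subladders so that each 2-minor of $Y$ lies in one of them. Equivalently, any two consecutive rows of $Y$ share at least two columns, and any two consecutive columns share at least two rows. (If two consecutive rows or columns fail this test, then $Y$ splits between them. If none fail, then any two adjacent entries lie in a common 2-minor.)

For a 2-connected ladder, the point $(a,b)$ is a \textbf{lower inside corner} if $l_a<l_{a-1}=b$, and an \textbf{upper inside corner} if $r_a>r_{a+1}=b$. In both cases, 2-connectedness implies that $Y$ contains $X_{ab}$ and its four neighbors $X_{a\pm1,b}$ and $X_{a,b\pm1}$. If there are no inside corners, then $Y=X$.

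\begin{fact}\label{fact:gorenstein}
Let $Y$ be 2-connected. Aldo Conca's computation of the canonical class shows that $R_2(Y)$ is Gorenstein if and only if $m=n$ and every inside corner $(a,b)$ satisfies $a+b=m+1$; see~\cite[Propositions~2.4 and~2.5]{Co} or~\cite[Fact~1.4]{SSS}.
\end{fact}

\section{Divisor Classes and Lengths for a $2\times2$ Matrix}\label{sec:quadric}

In this section, we convert divisor classes of the smallest determinantal ring into lengths. The resulting formula, Proposition~\ref{prop:formula}, is the source of all the examples in Section~\ref{sec:artinian}.

\begin{notn}\label{notn:B}
Let $B$ be the localization of $B_0=\sfk[w,x,y,z]/(wz-xy)$ at $(w,x,y,z)$, and let $\n$ be its maximal ideal. This is a Gorenstein normal domain of dimension 3. The row prime $\q=(w,x)$ generates $\Cl(B)\cong\mathbb Z$, and the column prime $\q'=(w,y)$ represents its inverse. Set
\[
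\Phi=\begin{pmatrix}w&x\\y&z\end{pmatrix}
\qquad\text{and}\qquad
\Psi=\begin{pmatrix}z&-x\\-y&w\end{pmatrix}.
\]
These form a matrix factorization of $wz-xy$, and so do their transposes $\Phi^\tr$ and $\Psi^\tr$. Thus the complex
\begin{equation}\label{eq:periodic}
\cdots\xra{\Psi}B^2\xra{\Phi}B^2\xra{\Psi}B^2\xra{\Phi}\cdots
\end{equation}
and its dual are exact. Projection to the first coordinate gives $\Coker\Psi\cong\im\Phi\cong\q$ and $\im\Phi^\tr\cong\q'$. In particular, $\q$ and $\q'$ are maximal Cohen-Macaulay modules, and each is the $B$-dual of the other. Note that $\Psi$ is conjugate to $\Phi^\tr$ by the constant matrix $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.

For a $B$-module $L$ of finite length, let $\Phi_L$ and $\Phi^\tr_L$ be the maps that these matrices induce on $L^2$, and let $r(L)$ and $r'(L)$ be their ranks over $\sfk$. Set $L^\vee=\Hom_\sfk(L,\sfk)$ and
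\[
\delta(L)=\ell(\q\otimes_BL)-\ell(L).
\]
\end{notn}

\begin{lem}\label{lem:rank}
A $B$-module $L$ of finite length is in $\cP(B)$ if and only if $r(L)+r'(L)=2\ell(L)$. When this holds, we have the following.
\begin{enumerate}
\item There are natural isomorphisms $\q\otimes_BL\cong\im\Phi_L$ and $\q'\otimes_BL\cong\im\Phi^\tr_L$.
\item $r(L)=\ell(L)+\delta(L)$ and $r'(L)=\ell(L)-\delta(L)$.
\item $L^\vee\in\cP(B)$ and $\delta(L^\vee)=-\delta(L)$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $\Psi_L$ has rank $r'(L)$, so~\eqref{eq:periodic} shows that $\Tor_i^B(\q,L)$ has length $2\ell(L)-r(L)-r'(L)$ for every $i>0$. If $L\in\cP(B)$, then this number is 0. Conversely, if it is 0, then $\Tor^B_i(B/\q,L)=0$ for $i\geq2$. Since $B/\q$ is a regular local ring of dimension 2, it follows that $\Tor_i^B(\sfk,L)=0$ for $i\geq4$, so $L\in\cP(B)$.

In this situation, the complex~\eqref{eq:periodic} stays exact after tensoring with $L$, and hence $\q\otimes_BL\cong\Coker\Psi_L\cong\im\Phi_L$. Exchanging $x$ and $y$ gives the other half of (1), and (2) follows. For (3), note that $\Phi_{L^\vee}$ is the $\sfk$-dual of $\Phi^\tr_L$, so $r(L^\vee)=r'(L)$. Likewise $r'(L^\vee)=r(L)$.
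\end{proof}

By Fact~\ref{fact:additive}, the function $\delta$ is additive on $\cP(B)$. If $\fb$ is generated by a system of parameters, then $\delta(B/\fb^j)=0$ for all $j$, because $\q$ has rank 1.

Below, a \textbf{local $B$-algebra} is a module-finite $B$-algebra that is local with residue field $\sfk$. In the next result, note that $(b-c)[\q]$ is the divisor class of the $B$-module $R$.

\begin{prop}\label{prop:formula}
Let $R$ be a local $B$-algebra that is isomorphic to $B^{\oplus a}\oplus\q^{\oplus b}\oplus(\q')^{\oplus c}$ as a $B$-module, and set $e=a+b+c$. Then $R$ is Cohen-Macaulay with dualizing module $\omega_R=\Hom_B(R,B)$.
\begin{enumerate}
\item If $L\in\cP(B)$, then $R\otimes_BL\in\cP(R)$ and
\begin{align*}
\ell(R\otimes_BL)&=e\,\ell(L)+(b-c)\delta(L),\\
\ell(\omega_R\otimes_BL)&=e\,\ell(L)-(b-c)\delta(L).
\end{align*}
\item If $T$ is a local $B$-algebra in $\cP(B)$, then $A=R\otimes_BT$ is an artinian local ring with residue field $\sfk$, and $C=\omega_R\otimes_BT$ is a semidualizing $A$-module.
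\end{enumerate}
\end{prop}

\begin{proof}
The first assertion holds because $R$ is maximal Cohen-Macaulay over the Gorenstein ring $B$. By Fact~\ref{fact:additive}(1), a finite free resolution of $L$ over $B$ extends to one of $R\otimes_BL$ over $R$. As $B$-modules, $\omega_R\cong B^{\oplus a}\oplus(\q')^{\oplus b}\oplus\q^{\oplus c}$, so the formulas in (1) follow from Lemma~\ref{lem:rank}.

In (2), the ring $A$ has finite length, and the images of the maximal ideals of $R$ and $T$ generate a nilpotent ideal with quotient $\sfk$. Since $A\in\cP(R)$ and $C\cong\omega_R\otimes_RA$, Fact~\ref{fact:basechange} shows that $C$ is semidualizing.
\end{proof}

It remains to find a module with $\delta\neq0$. The one below is a variant of the Matlis dual of the module of~\cite{DHM}, and its existence is due to those authors. We have arranged the multiplication table so that the ranks can be read off directly.

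\begin{lem}\label{lem:dhm}
There is a module $M\in\cP(B)$ with $\ell(M)=15$, $\delta(M)=1$, and $\n^3M=0$.
\end{lem}

\begin{proof}
Let $V$ be the free module over $\sfk[w,x]/(w,x)^3$ with basis $e_1,e_2$, and set $M=V\oplus\sfk g_1\oplus\sfk g_2\oplus\sfk g_3$. Write $(u_1,u_2,u_3)=(w^2,wx,x^2)$. Let $M_1$ be the span of the four vectors $we_i,xe_i$, and let $M_2$ be the span of the six vectors $u_je_i$. The variables $w$ and $x$ act on $V$ by multiplication, the variables $y$ and $z$ annihilate $M_1\oplus M_2$, and the remaining products are as follows, where $j=1,2,3$.
\begin{align*}
wg_j&=0&xg_j&=u_je_2&yg_j&=u_je_1&zg_j&=u_je_2\\
ye_1&=0&ze_1&=u_1e_1&ye_2&=u_3e_2&ze_2&=0
\end{align*}
Each variable maps $M$ into $M_1\oplus M_2$, maps $M_1$ into $M_2$, and annihilates $M_2$. Moreover, $y$ and $z$ map $M$ into $M_2$. Hence a product of two variables that involves $y$ or $z$ acts as 0 in either order. The operators $w$ and $x$ commute on $V$, and both of their composites annihilate the $g_j$. Thus $M$ is a $B$-module of length 15 with $\n^3M=0$.

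The image of $\Phi_M\colon(v,v')\mapsto(wv+xv',yv+zv')$ lies in $(M_1\oplus M_2)\times M_2$. Taking $v,v'\in M_1$ shows that it contains $M_2\times0$. Taking $v,v'$ in the span of the $g_j$ then shows that it contains $0\times M_2$, and taking $v,v'$ in the span of the $e_i$ shows that it contains $M_1\times0$. So $r(M)=16$.

The map $\Phi^\tr_M\colon(v,v')\mapsto(wv+yv',xv+zv')$ sends $(e_i,0)$ to $(we_i,xe_i)$, and it sends all the other basis vectors into $M_2\times M_2$. Among its values are
\begin{align*}
(g_j,0)&\mapsto(0,u_je_2)&(0,g_j)&\mapsto(u_je_1,u_je_2)\\
(we_i,0)&\mapsto(u_1e_i,u_2e_i)&(xe_i,0)&\mapsto(u_2e_i,u_3e_i)\\
(0,e_1)&\mapsto(0,u_1e_1)&(0,e_2)&\mapsto(u_3e_2,0).
\end{align*}
The first line shows that the image contains each $(0,u_je_2)$ and each $(u_je_1,0)$. The second line then supplies $(0,u_2e_1)$, $(0,u_3e_1)$, $(u_1e_2,0)$, and $(u_2e_2,0)$. The third line supplies the last two basis vectors of $M_2\times M_2$. So $r'(M)=2+12=14$, and Lemma~\ref{lem:rank} completes the proof.
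\end{proof}

\section{Artinian Rings}\label{sec:artinian}

In this section, we prove the Length Ratio Theorem and the Threshold Theorem by choosing $R$ and $T$ in Proposition~\ref{prop:formula}. We keep Notation~\ref{notn:B}, and $M$ is the module from Lemma~\ref{lem:dhm}. The symbol $\ltimes$ denotes a trivial extension.

Set $\fa=(w,z,x-y)$. Then $B/\fa\cong\sfk[x]/(x^2)$, so $\fa$ is generated by a system of parameters, and $\ell(B/\fa^3)=2(1+3+6)=20$. Since $\n=\fa+(x)$ and $x^2=x(x-y)+wz$, we have $\n^2=\fa\n$. Hence $\n^4\subseteq\fa^3\subseteq\n^3$.

\begin{lem}\label{lem:loewy}
Let $L\in\cP(B)$ satisfy $\n^3L=0$. There is an artinian local $\sfk$-algebra $(A,\m)$ with residue field $\sfk$ and $\m^4=0$ that has a semidualizing module $C$ such that
\[
\ell(A)=40+2\ell(L)+\delta(L)\qquad\text{and}\qquad\ell(C)=40+2\ell(L)-\delta(L).
\]
\end{lem}

\begin{proof}
The local $B$-algebra $T=(B/\fa^3)\ltimes L$ is in $\cP(B)$, with $\ell(T)=20+\ell(L)$ and $\delta(T)=\delta(L)$. Proposition~\ref{prop:formula} with $R=B\ltimes\q$ gives $A$ and $C$ of the stated lengths.

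The maximal ideal $\m_T$ of $T$ satisfies $\m_T^4=0$, because $\n^4\subseteq\fa^3$ and $\n^3L=0$. We have $A=T\ltimes G$ where $G=\q\otimes_BT$. By Lemma~\ref{lem:rank}(1), the $T$-module $G$ is isomorphic to $\im\Phi_T\subseteq\m_T\oplus\m_T$, so $\m_T^3G=0$. Thus $\m^4=\m_T^4\oplus\m_T^3G=0$.
\end{proof}

\begin{thm}[Length Ratio Theorem]\label{thm:ratio}
For each positive rational number $\rho$, there is an artinian local $\sfk$-algebra $A$ with residue field $\sfk$ and a semidualizing $A$-module $C$ such that $\ell(C)=\rho\,\ell(A)$.
\end{thm}

\begin{proof}
Let $\Sigma$ be the set of numbers $\rho$ for which such a pair $(A,C)$ exists. Clearly $1\in\Sigma$. Given two pairs $(A_1,C_1)$ and $(A_2,C_2)$, the ring $A_1\otimes_\sfk A_2$ is artinian and local with residue field $\sfk$, and $C_1\otimes_\sfk C_2$ is semidualizing over it by the K\"unneth formula. Lengths multiply, so $\Sigma$ is closed under products.

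For an integer $j\geq20$, set $L=M^{\oplus4}\oplus(B/\fa)^{\oplus(2j-39)}$. Then $\n^3L=0$, $\ell(L)=4j-18$, and $\delta(L)=4$. Lemma~\ref{lem:loewy} gives a pair with $\ell(A)=8j+8$ and $\ell(C)=8j$. Using $L^\vee$ in place of $L$ interchanges these numbers, by Lemma~\ref{lem:rank}(3). So $\Sigma$ contains $j/(j+1)$ and $(j+1)/j$. Finally, for positive integers $u<v$ we have
\[
\frac uv=\prod_{j=20u}^{20v-1}\frac j{j+1}
\qquad\text{and}\qquad
\frac vu=\prod_{j=20u}^{20v-1}\frac{j+1}j.\qedhere
\]
\end{proof}

It follows that~\cite[Question~1.1]{CSW} has a negative answer in every dimension.

\begin{cor}
For each $d\geq0$ and each positive rational number $\rho$, there is a complete Cohen-Macaulay local $\sfk$-algebra $(Q,\m)$ of dimension $d$ with a semidualizing module $D$ such that $e(J;D)=\rho\,e(J;Q)$ for every $\m$-primary ideal $J$.
\end{cor}

\begin{proof}
Take $A$ and $C$ from Theorem~\ref{thm:ratio}, and set $Q=A[\![t_1,\dots,t_d]\!]$ and $D=C\otimes_AQ$. The module $D$ is semidualizing by Fact~\ref{fact:basechange}. The ring $Q$ has one minimal prime, and the localizations of $D$ and $Q$ there have lengths $\ell(C)$ and $\ell(A)$. Now apply the associativity formula.
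\end{proof}

Next, we ask how small an example can be. The following result is not new. The case $\m^3=0$ goes back to the work of Gerko~\cite{Gerko} and of Craig Huneke, Liana \c{S}ega, and Adela Vraciu~\cite{HSV}, and we include a short proof for convenience.

\begin{prop}\label{prop:positive}
Let $C$ be a semidualizing module over an artinian local ring $(A,\m)$. If $\m^3=0$, or $A$ has type at most $3$, or $A$ has embedding dimension at most $3$, then $\ell(C)=\ell(A)$.
\end{prop}

\begin{proof}
By Fact~\ref{fact:dual}, we may assume that neither $C$ nor $C^\dagger$ is cyclic, and then $A$ has type $\mu(C)\mu(C^\dagger)\geq4$. The main theorem of~\cite{NSW} says that $A$ and $\omega_A$ are the only semidualizing modules when the embedding dimension is at most 3, so that case is excluded as well.

Assume that $\m^3=0$. Let $N_i$ and $N_i'$ be the $i$th syzygies in minimal free resolutions of $C$ and $C^\dagger$, and set $b_i=\mu(N_i)$ and $b_i'=\mu(N'_i)$. These numbers are positive, as $C$ and $C^\dagger$ are not free, and $\Tor^A_{>0}(N_i,N'_j)=0$ for all $i,j\geq0$. For $i,j\geq1$, the module $N_i\otimes_AN'_j$ therefore embeds in a direct sum of copies of $\m N'_j$. Since $\m^2N'_j=0$, it is a vector space, and its length is $b_ib'_j$. Tensoring $0\to N_2\to A^{b_1}\to N_1\to0$ with $N'_j$, and arguing symmetrically, we obtain
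\[
b_1\ell(N'_j)=(b_1+b_2)b'_j\quad\text{for $j=1,2$,}
\qquad\text{and}\qquad
b_1'\ell(N_1)=(b'_1+b'_2)b_1.
\]
Since $\ell(N_1')+\ell(N_2')=b_1'\ell(A)$, it follows that
\[
\ell(N_1)\ell(N_1')=(b_1+b_2)(b_1'+b_2')=b_1b_1'\ell(A)=\ell(A)\ell(N_1\otimes_AN_1').
\]
The quantity $\ell(A)\ell(U\otimes_AU')-\ell(U)\ell(U')$ changes sign when $U$ or $U'$ is replaced by its first syzygy, provided that $\Tor_1^A(U,U')=0$. It vanishes for the pair $(N_1,N_1')$, so it vanishes for $(C,C^\dagger)$. By Fact~\ref{fact:dual}, this says that $\ell(A)^2=\ell(C)^2$.
\end{proof}

To control the type and the embedding dimension, we replace $B\ltimes\q$ by a determinantal domain with the same divisor class over $B$.

\begin{lem}\label{lem:scroll}
There is a local $B$-algebra $S$ that is isomorphic to $B^{\oplus3}\oplus\q$ as a $B$-module, has embedding dimension $5$, and satisfies $\mu(\omega_S)=2$.
\end{lem}

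\begin{proof}
Let $S_0=\sfk[s^2,st,t^2,su,tu]\subseteq\sfk[s,t,u]$. This is the homogeneous coordinate ring of the cubic scroll in $\bbp^4$, and the relations on its five generators are the 2-minors of
\[
\begin{pmatrix}s^2&st&su\\st&t^2&tu\end{pmatrix}.
\]
So its localization $S$ at the homogeneous maximal ideal has embedding dimension 5, and $\mu(\omega_S)=2$ by the Hilbert-Burch theorem.

The monomials in $S_0$ are the $s^it^ju^l$ such that $l\leq i+j$ and $i+j+l$ is even. The assignment $(w,x,y,z)=(s^2,s^2u^2,t^2,t^2u^2)$ identifies $B_0$ with the span of those for which $i$, $j$, and $l$ are all even. Sorting the monomials by the parities of their exponents gives
\[
S_0=B_0\oplus B_0su\oplus B_0tu\oplus(B_0st+B_0stu^2).
\]
Multiplication by $s/t$ carries the last summand isomorphically onto $(w,x)B_0$. Each generator of $S_0$ has a power in $(w,x,y,z)B_0$, so $S=S_0\otimes_{B_0}B$, and the result follows.
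\end{proof}

\begin{thm}[Threshold Theorem]\label{thm:threshold}
For each of the following conditions, there is an artinian local $\sfk$-algebra $(A,\m)$ that satisfies it and has a semidualizing module $C$ of the indicated length.
\begin{enumerate}
\item $\m^4=0$, with $(\ell(A),\ell(C))$ equal to either prescribed pair $(71,69)$ or $(69,71)$.
\item $A$ has type $4$, with $(\ell(A),\ell(C))=(829,827)$.
\item $A$ has embedding dimension $5$, with $\ell(C)-\ell(A)$ any prescribed even integer.
\end{enumerate}
\end{thm}

\begin{proof}
We treat the three conditions in order, with $S$ as in Lemma~\ref{lem:scroll}.

\begin{case}
Apply Lemma~\ref{lem:loewy} with $L=M$ or $L=M^\vee$.
\end{case}

\begin{case}
The ring $\bar B=B/(w^3,z^3,(x-y)^3)$ is artinian and Gorenstein of length $3^3\cdot2=54$, and $M$ is a $\bar B$-module. Set $M^*=\Hom_{\bar B}(M,\bar B)\cong M^\vee$ and $W=M\oplus M\oplus M^*$. Let $T=\bar B\oplus W\oplus\bar B^2$ be the commutative $\bar B$-algebra, graded with these components in degrees 0, 1, and 2, whose product $W\times W\to\bar B^2$ is
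\[
(v_1,v_2,f)(v_1',v_2',f')=\bigl(f(v_1')+f'(v_1),\,f(v_2')+f'(v_2)\bigr).
\]
It is associative because all products of three elements of positive degree vanish. It is a local $B$-algebra in $\cP(B)$, with $\ell(T)=3\cdot54+3\cdot15=207$ and $\delta(T)=1+1-1=1$. By Proposition~\ref{prop:formula}, the ring $A=S\otimes_BT$ has length $4\cdot207+1=829$, and it has a semidualizing module of length $827$.

We claim that $T$ has type 2. A socle element annihilates the degree-2 component $\bar B^2$, so its component of degree 0 is zero. Its component $(v_1,v_2,f)$ of degree 1 annihilates $W$. Multiplying by the elements $(v,0,0)$ gives $f=0$. Multiplying by the elements $(0,0,f')$ gives $v_1=v_2=0$, because $\bar B$ is self-injective. So the socle of $T$ is the socle of $\bar B^2$, which proves the claim. Thus $\omega_T=T^\vee$ has two generators.

Now $\omega_A=A^\vee\cong\Hom_B(S,T^\vee)$. For a $B$-module $N$, consider the natural map
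\[
\theta_N\colon\Hom_B(N,B)\otimes_BT^\vee\to\Hom_B(N,T^\vee).
\]
For $N=\q\cong\Coker\Psi$, its target is the kernel of $\Psi^\tr$ on $T^\vee\oplus T^\vee$, and its image is the image of $\Phi^\tr$ there. These coincide by the rank condition in Lemma~\ref{lem:rank}, since $T^\vee\in\cP(B)$ and $\Psi^\tr$ is conjugate to $\Phi$. As $S\cong B^{\oplus3}\oplus\q$, it follows that $\theta_S$ is an $A$-linear surjection $\omega_S\otimes_B\omega_T\to\omega_A$. So $A$ has type at most $2\cdot2$, and equality holds by Proposition~\ref{prop:positive}.
\end{case}

\begin{case}
Proposition~\ref{prop:formula}(1) gives $\Delta_S(S\otimes_BM)=-2$ and $\Delta_S(S\otimes_BM^\vee)=2$. Taking direct sums, we see that $\Delta_S$ attains every even value. By Lemma~\ref{lem:cyclic}, it attains each of them on a quotient $A=S/I\in\cP(S)$ with $I$ in the square of the maximal ideal. Then $A$ has embedding dimension 5, and $C=\omega_S\otimes_SA$ is semidualizing by Fact~\ref{fact:basechange}. \qedhere
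\end{case}
\end{proof}

The smallest of these examples can be written down in a few lines.

\begin{ex}
The ring $T=(B/\fa^3)\ltimes M$ has length 35. Let $G$ and $G'$ be the images of $\Phi$ and $\Phi^\tr$ on $T\oplus T$. They have lengths 36 and 34. The complex~\eqref{eq:periodic} and its dual remain exact over $T$, so $G$ is a totally reflexive $T$-module, and its dual $\Hom_T(G,T)\cong G'$ has a different length. The ring $A=T\ltimes G$ has length 71, and its semidualizing module $C\cong\Hom_T(A,T)\cong T\oplus G'$ has length 69.
\end{ex}

\section{Quotients of Ladder Determinantal Rings}\label{sec:ladders}

In this section, we prove the Ladder Length Theorem by induction on the size of the ladder. The base case is a full matrix. It is a special case of the results of~\cite{RS,Kurano}, and we give the argument of Roberts and Srinivas in the form that we need.

\begin{lem}\label{lem:segre}
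Let $X$ be an $m\times n$ matrix with $m,n\geq2$ and $m\neq n$, and let $(R,\m)$ be the localization of $R_2(X)$ at its homogeneous maximal ideal. Then $\Delta_R(L)\neq0$ for some $L\in\cP(R)$.
\end{lem}

\begin{proof}
Let $K_0^\m(R)$ be the Grothendieck group of perfect $R$-complexes with homology of finite length. For such a complex $F$ and a finitely generated module $N$, set $\chi(F,N)=\sum_i(-1)^i\ell(H_i(F\otimes^{\mathbf L}_RN))$. The alternating sum of the Betti numbers of $F$ is 0 because $\dim R>0$, so $\chi(F,N)=0$ when $N$ has finite length.

The group $K_0^\m(R)$ is generated by the modules in $\cP(R)$. Indeed, suppose that $F$ has homology in at least two degrees, the lowest being 0. For a system of parameters $\mathbf x$, the colimit of the groups $H_0(\mathbf R\!\Hom_R(R/(\mathbf x^e),F))$ is $H_0(\mathbf R\Gamma_\m F)=H_0(F)$. So for $e\gg0$, there is a morphism from a finite direct sum of copies of $R/(\mathbf x^e)$ to $F$ that is surjective on $H_0$. Its cone has homology in a shorter range of degrees, and we finish by induction. In view of Fact~\ref{fact:additive}(1), it now suffices to find $\beta\in K_0^\m(R)$ with $\chi(\beta,\omega_R)\neq\chi(\beta,R)$.

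The ring $R_2(X)$ is the section ring of $\cO(1,1)$ on $P=\bbp^{m-1}\times\bbp^{n-1}$. Let $\pi\colon W\to\Spec R$ be the blowup of $\m$. The scheme $W$ is obtained from the total space of $\cO(-1,-1)$ by localization, so it is regular and has a flat projection $p\colon W\to P$. The zero section $i\colon P\to W$ is the exceptional divisor, and its complement $U$ is the punctured spectrum of $R$. For each coherent sheaf $\cF$ on $P$, there is an exact sequence
\begin{equation}\label{eq:zero}
0\to p^*(\cF(1,1))\to p^*\cF\to i_*\cF\to0.
\end{equation}

Choose lines $\Gamma_1\subseteq\bbp^{m-1}\times\{*\}$ and $\Gamma_2\subseteq\{*\}\times\bbp^{n-1}$ through a common $\sfk$-point $o$, and set $\alpha=[\cO_{\Gamma_1}]-[\cO_{\Gamma_2}]$. For both lines, we have $[\cO_{\Gamma_j}(1,1)]-[\cO_{\Gamma_j}]=[\cO_o]$ in $K_0(P)$. Hence~\eqref{eq:zero} shows that the class $i_*\alpha\in K_0^P(W)$, in the Grothendieck group with supports in $P$, maps to 0 in $K_0(W)$. The localization theorem of Thomason and Trobaugh~\cite[Theorem~7.4]{TT} gives an exact sequence
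\[
K_1(U)\xra{\partial_W}K_0^P(W)\to K_0(W)
\]
and a map $\partial_R\colon K_1(U)\to K_0^\m(R)$ with $\pi^*\partial_R=\partial_W$. So $i_*\alpha=\pi^*\beta$ for some $\beta\in K_0^\m(R)$.

Let $\cL$ be a line bundle on $P$. The module $N_\cL=\pi_*p^*\cL$ is the localization of $\bigoplus_{j\geq0}H^0(P,\cL(j,j))$, and the higher direct images of $p^*\cL$ have finite length. The projection formula therefore yields
\[
\chi(\beta,N_\cL)=\chi(W,\pi^*\beta\otimes p^*\cL)=\chi(P,\alpha\otimes\cL)=\deg\cL|_{\Gamma_1}-\deg\cL|_{\Gamma_2}.
\]
The choices $\cL=\cO$ and $\cL=\cO(-m,-n)$ give $N_\cL=R$ and $N_\cL\cong\omega_R$, respectively. So $\chi(\beta,R)=0$ and $\chi(\beta,\omega_R)=n-m\neq0$.
\end{proof}

The inductive step is a form of the localizations used in the proofs of~\cite[Theorem~2.4 and Proposition~3.3]{SSS}. We state it for an arbitrary inside corner, and we allow a lower and an upper inside corner to coincide.

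\begin{lem}\label{lem:localize}
Let $(a,b)$ be an inside corner of a 2-connected ladder $Y$, and set
\[
Z=\{X_{pq}\in Y\mid\text{$p\geq a$ and $q\leq b$}\}.
\]
Then $Z$ is a 2-connected ladder in a matrix of size $(m-a+1)\times b$. Moreover, $R_2(Y)_f$ is a Laurent polynomial ring over $R_2(Z)$ for some monomial $f$.
\end{lem}

\begin{proof}
Recall that $X_{a,b-1},X_{a+1,b}\in Y$. For $p\geq a$, the rows $p$ and $p+1$ of $Z$ share the columns from $l_p$ to $\min\{r_{p+1},b\}$. There are at least two of these, since $l_p<r_{p+1}$ and $l_p\leq l_a<b$. The argument for consecutive columns is symmetric. This proves the first assertion.

The reflection $(p,q)\mapsto(n+1-q,m+1-p)$ interchanges lower and upper inside corners and respects the definition of $Z$. So we may assume that $(a,b)$ is a lower inside corner. Then the rows $p<a$ of $Y$ occupy exactly the columns $b,\dots,n$. Let $f$ be the product of the elements $s_pt_q$ with $X_{pq}\in Y$ and $p<a$. Because consecutive rows overlap, the multiplicative group generated by these elements has the basis
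\begin{equation}\label{eq:units}
s_1t_b,\ \dots,\ s_{a-1}t_b,\ t_{b+1}/t_b,\ \dots,\ t_n/t_b.
\end{equation}
Every other variable of $Y\smallsetminus Z$ has the form $X_{pq}$ with $p\geq a$ and $q>b$. For such a variable, the ladder property gives $X_{pb}\in Z$, and we have $s_pt_q=(s_pt_b)(t_q/t_b)$. So $R_2(Y)_f$ is generated over $R_2(Z)$ by the elements~\eqref{eq:units} and their inverses. These elements are algebraically independent over $R_2(Z)$, since each involves a variable that occurs neither in $R_2(Z)$ nor in the others.
\end{proof}

\begin{thm}[Ladder Length Theorem]\label{thm:ladder}
Let $Y$ be a 2-connected ladder, and let $\omega_R$ be the graded canonical module of $R=R_2(Y)$. The following are equivalent.
\begin{enumerate}
\item The ring $R$ is not Gorenstein.
\item There is an artinian local quotient $A$ of $R$, of finite projective dimension over $R$, such that the semidualizing $A$-module $\omega_R\otimes_RA$ does not have length $\ell(A)$.
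\end{enumerate}
\end{thm}

\begin{proof}
The module in (2) is semidualizing by Fact~\ref{fact:basechange}. If $R$ is Gorenstein, then $\omega_R\cong R$, so (2) fails. We assume that $R$ is not Gorenstein and prove (2) by induction on $|Y|$. If $Y$ has no inside corners, then $Y=X$ and $m\neq n$ by Fact~\ref{fact:gorenstein}, so Lemmas~\ref{lem:segre} and~\ref{lem:cyclic} provide $A$.

Suppose that $Y$ has an inside corner. If every inside corner $(a,b)$ satisfied both $a+b=m+1$ and $a+b=n+1$, then $R$ would be Gorenstein by Fact~\ref{fact:gorenstein}. Transposing $Y$ if necessary, we may therefore fix one with $a+b\neq m+1$. The ladder $Z$ of Lemma~\ref{lem:localize} is smaller than $Y$, and its matrix is not square. So $R'=R_2(Z)$ is not Gorenstein, and by induction it has a quotient $A$ as in (2).

Setting the Laurent variables equal to 1 presents $R'$ as the quotient of $R_f$ by a regular sequence. Thus $A$ is an artinian quotient of $R_f$, hence of $R$, and it has finite projective dimension over $R$. Moreover, $\omega_R\otimes_RR'$ is locally isomorphic to $\omega_{R'}$. Since $A$ is local, we have $\omega_R\otimes_RA\cong\omega_{R'}\otimes_{R'}A$, and the length of this module is not $\ell(A)$.
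\end{proof}

\begin{rmk}
The quotients in Theorem~\ref{thm:ladder} cannot be defined by regular sequences. More generally, suppose that $A=Q/(\mathbf x)$ is artinian, where $Q$ is a complete, generically Gorenstein, Cohen-Macaulay local ring and $\mathbf x$ is a regular sequence. Each semidualizing $A$-module $C$ lifts to a semidualizing $Q$-module $D$; see~\cite[Fact~2.5]{CSW}. Then $D$ is maximal Cohen-Macaulay of rank 1, so $\ell(C)=e(\mathbf x;D)=e(\mathbf x;Q)=\ell(A)$. This is the argument used in~\cite{CSW} for monomial ideals, and it shows that none of our examples with $\ell(C)\neq\ell(A)$ has such a presentation.
\end{rmk}

We close by following the proof of Theorem~\ref{thm:ladder} through a ladder studied in~\cite{SSS}.

\begin{ex}
Consider the 2-connected ladder
\[
Y:\quad
\begin{matrix}
&X_{12}&X_{13}&X_{14}&X_{15}\\
&X_{22}&X_{23}&X_{24}&X_{25}\\
X_{31}&X_{32}&X_{33}\\
X_{41}&X_{42}&X_{43}\\
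X_{51}&X_{52}
\end{matrix}
\]
and set $R=R_2(Y)$. The lower inside corner $(3,2)$ has $3+2\neq m+1=6$. Inverting the first two rows leaves a Laurent polynomial ring over $R_2(Z)$, where $Z$ is the full $3\times2$ matrix in the lower left corner. Lemmas~\ref{lem:segre} and~\ref{lem:cyclic} then give an artinian local quotient $A$ of embedding dimension 6 with $\ell(\omega_R\otimes_RA)\neq\ell(A)$. By~\cite[Example~3.11(1)]{SSS}, the only semidualizing $R$-modules are $R$ and $\omega_R$, and both have rank 1. Their extensions to $A$ nevertheless have different lengths.
\end{ex}

\end{document}
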